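\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OO}{{\mathcal O}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{conjW}{Conjecture W}
\newtheorem*{conjL}{Conjecture L}

\begin{document}

\title[Finiteness in Chabauty's Method]{Finiteness in Chabauty's Method over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve of genus $g\geq 2$ over a number field $K$ of degree $d$, the method
of Wetherell and Siksek confines the $K$-rational points to a $p$-adic set $X_p$.
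A dimension count suggests that $X_p$ is finite when the Mordell--Weil rank $r$
is at most $d(g-1)$, but there are counterexamples. We define a corrected rank
$r^*$, which is at most $r$ if the conjugates of the Jacobian are unrelated.
In the whole range $r^*\leq d(g-1)$ we prove that $X_p$ is finite for such curves
at inert primes, for abelian base changes of curves over $\Q$ (with all
endomorphisms defined over $\Q$) at every prime, and for all curves of genus $2$
over quadratic and cubic fields at every prime. In these cases an extension of
Siksek's criterion is always satisfied. We show that finiteness for all curves
with $r^*\leq d(g-1)$ and all primes follows from the conjectural algebraic
independence of $p$-adic abelian logarithms.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is a number field of degree $d$, and $C/K$ is a smooth projective
geometrically integral curve of genus $g\geq 2$ with a point $P_0\in C(K)$.
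Its Jacobian is $J$, and $r=\rank J(K)$. The method of Chabauty \cite{Ch} and
Coleman \cite{Co} applies when $r<g$. Following a suggestion of Wetherell,
Siksek \cite{Si} works instead with
\[
V=\Res_{K/\Q}C\ \subset\ A=\Res_{K/\Q}J,
\]
where the embedding sends $P_0$ to $0$. For every prime $p$ we have
\[
C(K)\ \subseteq\ X_p:=V(\Q_p)\cap\overline{A(\Q)},
\]
the bar denoting $p$-adic closure. Siksek gives a criterion for a known point to
be the only $K$-rational point in its $p$-unit ball, and uses it to solve
$x^2+y^3=z^{10}$. He expects the method to work when $r\leq d(g-1)$, and proposes
a tentative sufficient condition for $X_p$ to be finite. Two things have since
been learnt about this expectation.

\smallskip
\noindent{\bf (a)} It can fail. Dogra \cite[Section 2.2]{Do} disproved the
tentative statement, and Triantafillou \cite{Tr} explained the known failures by
abelian subvarieties of $A$ of large rank. As he points out, subvarieties defined
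over $\Q_p$ but not over $\Q$ might cause further failures.

\smallskip
\noindent{\bf (b)} Weaker statements are true. Using a theorem of Ax, Dogra
\cite[Section 2.1]{Do} showed that $X_p$ is not Zariski dense in $V$ if
$r\leq d(g-1)$; see also Hast \cite[Proposition 4.1]{Ha}. Say that $J$ has
\emph{unrelated conjugates} if $\Hom_{\Qbar}(J^\sigma,J^\tau)=0$ for all distinct
$\sigma,\tau:K\hookrightarrow\Qbar$. Under this further hypothesis, and for
completely split $p$ of good reduction, Dogra \cite[Proposition 1.1]{Do} obtains
finiteness at \emph{some} place above $p$, though not the finiteness of $X_p$.

\smallskip
Our aim is to deduce the finiteness of $X_p$ itself from Mordell--Weil ranks. For
a non-zero abelian variety $G/\Q$ put
\[
\mu(G)=\min\left(1,\ \max_{G'}\frac{\rank G'(\Q)}{\dim G'}\right),
\]
where $G'$ runs over the $\Q$-simple abelian subvarieties of $G$. Let $J$ be
$K$-isogenous to $J_1\times\dots\times J_s$ with each $J_i$ simple over $K$, and
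let $A_i=\Res_{K/\Q}J_i$. The \emph{corrected rank} is
\[
r^*=\sum_{i=1}^s\mu(A_i)\dim A_i .
\]
If the $A_i$ are $\Q$-simple, as they are when $J$ has unrelated conjugates, then
$r^*\leq r$.

\begin{thm}\label{thm:main}
Suppose $r^*\leq d(g-1)$. Then $X_p$ is finite in each of the following cases.
\begin{enumerate}
\item[(a)] $J$ has unrelated conjugates, and $K$ has only one place above $p$.
\item[(b)] $K/\Q$ is abelian, $C$ and all geometric endomorphisms of $J$ are
defined over $\Q$, and $p$ is arbitrary.
\item[(c)] $g=2$, $d\leq 3$, and $p$ is arbitrary.
\item[(d)] $A$ is $\Q$-simple, $r^2+(d-2)gr<2(d-1)g^2$, and $p$ is arbitrary.
\item[(e)] $C$, $K$ and $p$ are arbitrary, and Conjecture L below (algebraic
independence of $p$-adic abelian logarithms) holds for $p$.
\end{enumerate}
If moreover $p$ is unramified in $K$ and $C$ has good reduction above $p$, then
the criterion of Theorem~\ref{thm:ball} is satisfied at every point of $C(K)$.
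\end{thm}

Cases (a)--(d) are unconditional. Case (a) covers a positive density of primes if
$K$ is cyclic, has prime degree, or has Galois group $S_d$. It is a short step from
Dogra's work, and we obtain it from an exact formula valid for all $p$. In the
other cases we must control abelian subvarieties that are not defined over $\Q$.
We have not been able to remove the conjecture from (e); the remarks in
Section~\ref{sec:unrel} describe the obstacle.

Section~\ref{sec:heu} motivates $r^*$, and Section~\ref{sec:prelim} draws the
consequence of Ax's theorem that we need. Section~\ref{sec:ball} extends Siksek's
criterion. We prove (a) in Section~\ref{sec:unrel}, (b) and (e) in
Section~\ref{sec:bal}, and (c) and (d) in Section~\ref{sec:trans}. In
Section~\ref{sec:Fermat} we apply the theorem to the curves over
$\Q(\sqrt[3]{2})$ that arise from $x^2+y^3=z^{10}$.

\section{A Correction to Wetherell's Heuristic}\label{sec:heu}

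The inequality $r\leq d(g-1)$ says that the ratio of rank to dimension for $A$ is
at most $1-1/g$. The same threshold suits every subvariety of $V$, because one of
dimension $k$ generates an abelian variety of dimension at least $kg$. The count
goes wrong when the rank is spread unevenly among the factors of $A$. The corrected
rank charges each $A_i$ at the rate of its worst factor. For instance, if $C$ comes
from a curve over $\Q$ whose Jacobian is geometrically simple of rank at least
$g$, then $r^*=dg$, however small $r/d$ may be. We believe that the following is
the right form of Wetherell's prediction.

\begin{conjW}
If $r^*\leq d(g-1)$ then $X_p$ is finite for every prime $p$.
\end{conjW}

Theorem~\ref{thm:main}(e) derives this from the abelian analogue of the algebraic
independence of $p$-adic logarithms of algebraic numbers.

\begin{conjL}
Let $G/\Q$ be an abelian variety, and let $P\in G(\Q)$ generate a Zariski dense
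subgroup. Then the coordinates of the $p$-adic logarithm of $P$ in a $\Q$-basis
of $\Lie G$ are algebraically independent over $\Q$.
\end{conjL}

See \cite{BSW} for the closely related structural rank conjecture, and for its
bearing on a question of Poonen and Prasad about $\dim\overline{G(\Q)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Fix a prime $p$. No assumption is made on ramification or reduction, except in
Section~\ref{sec:ball}. For an abelian variety $G/\Q$ we write:

\medskip
\begin{tabular}{ll}
$\Omega$ & an algebraic closure of $\Q_p$, containing $\Qbar$,\\
$\log$ & the logarithm $G(\Omega)\to\Lie G_\Omega$,\\
$\Lambda_G$ & the $\Q_p$-span of $\log G(\Q)$, with $\Lambda=\Lambda_A$,\\
$\lambda(B)$ & $\dim_\Omega\bigl((\Lambda_G\otimes\Omega)\cap\Lie B\bigr)$,
for an abelian subvariety $B\subseteq G_\Omega$,\\
$J_S$ & $\prod_{\sigma\in S}J^\sigma$, for a set $S$ of embeddings
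$K\hookrightarrow\Omega$.
\end{tabular}

\medskip\noindent
Thus $V_\Omega=\prod_\sigma C^\sigma$ and $A_\Omega=\prod_\sigma J^\sigma$. Every
abelian subvariety of $G_\Omega$ is defined over $\Qbar$. The logarithm is a
locally analytic homomorphism, functorial in $G$, whose kernel is the torsion
subgroup. If $B$ is defined over $\Q$, then Poincar\'e reducibility gives
\begin{equation}\label{eqn:rat}
\lambda(B)=\dim\Lambda_B\leq\min(\rank B(\Q),\,\dim B).
\end{equation}
Summing over the simple factors of $A$ gives $\dim\Lambda\leq r^*$.

\subsection{Local Dimensions}
Let $Y_p=\{x\in V(\Q_p):\log x\in\Lambda\}$. This is a compact set containing
$X_p$. For $x\in Y_p$, let $I_x$ be the ideal of
$\widehat{\OO}_{V,x}=\Q_p[[z_1,\dots,z_d]]$ generated by the expansions of
$\ell\circ\log$, where $\ell$ runs over the linear forms vanishing on $\Lambda$. Put
\[
\delta_p(x)=\dim\widehat{\OO}_{V,x}/I_x,\qquad
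\delta_p=\max_{x\in Y_p}\delta_p(x).
\]

\begin{lem}\label{lem:fin}
If $\delta_p=0$ then $Y_p$, and hence $X_p$, is finite.
\end{lem}
\begin{proof}
Let $x\in Y_p$ and $\mathfrak m=(z_1,\dots,z_d)$. For some $N$ we have
$\mathfrak m^N\subseteq I_x+\mathfrak m^{N+1}$. The generators of $I_x$ converge
near $x$, and the same inclusion holds in the local ring of convergent power
series. By Nakayama's lemma $\mathfrak m^N\subseteq I_x$ in that ring, so $x$ is
isolated in $Y_p$. A compact discrete set is finite.
\end{proof}

In each case of Theorem~\ref{thm:main} we shall prove that $\delta_p=0$.

\subsection{Ax's Theorem}
We use the following theorem of Ax \cite{Ax}, in the form given by Kirby
\cite[Theorem 3.8]{Ki}. Let $F$ be a field with derivations
$\partial_1,\dots,\partial_e$ whose common field of constants is $\Omega$, and let
$B/\Omega$ be an abelian variety. Let $y\in B(F)$ and $u=(u_j)\in\Lie B\otimes F$,
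and suppose that for each $i$ the logarithmic derivative of $y$ with respect to
$\partial_i$ is $\partial_iu$. If $y$ lies in no translate, by a point of
$B(\Omega)$, of a proper algebraic subgroup of $B$, then
\begin{equation}\label{eqn:Ax}
\trdeg_\Omega\Omega(u,y)\geq\dim B+\rank(\partial_iu_j).
\end{equation}
Part (i) of the next lemma is a version of the corollary in \cite[Section 2.1]{Do}.

\begin{lem}\label{lem:Ax}
There are $x\in Y_p$ and an irreducible subvariety $Z\subseteq V_\Omega$ through
$x$ with the following properties. Let $k=\dim Z$, and let $B$ be the abelian
subvariety generated by $Z-x$. Then
\begin{enumerate}
\item[(i)] $\delta_p\leq k-\dim B+\lambda(B)$;
\item[(ii)] $B$ projects onto $J_S$ for some $S$ with $\#S=k$. In particular
$\dim B\geq kg$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $x$ with $\delta_p(x)=\delta_p=:e$. If $e=0$ take $Z=\{x\}$. Otherwise,
the ring $\Omega[[z]]/I_x\Omega[[z]]$ has dimension $e$, since extending scalars
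preserves the Hilbert--Samuel function. Let $R$ be a quotient of it that is a
domain of dimension $e$, and let $F$ be the fraction field of $R$.

The ring $R$ is finite over a subring $\Omega[[t_1,\dots,t_e]]$. The derivations
$\partial_i=\partial/\partial t_i$ extend to $F$. Their constants are algebraic
over $\Omega$, and so equal $\Omega$. Let $Z$ be the Zariski closure of the
tautological point $\xi\in V(R)$. Then $y=\xi-x$ lies in the formal group of $B$,
and in no translate of a proper algebraic subgroup of $B$. Let $u$ be its formal
logarithm. By the definition of $I_x$, it is an $R$-point of
$(\Lambda\otimes\Omega)\cap\Lie B$. Hence
\[
\trdeg_\Omega\Omega(u,y)\leq\lambda(B)+k.
\]

The $u_j$ generate the maximal ideal $\mathfrak m$ of $R$, because $V$ is a closed
subvariety of $A$. An $F$-linear combination $\partial$ of the $\partial_i$ maps
$R$ into a finitely generated $R$-module $M\subset F$. If $\partial$ kills every
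$u_j$, then $R=\Omega[u]+\mathfrak m^{n+1}$ gives
$\partial R\subseteq\mathfrak m^nM$ for all $n$, so $\partial=0$. Thus
$(\partial_iu_j)$ has rank $e$, and (i) follows from \eqref{eqn:Ax}.

The function field of $Z$ is generated by functions pulled back from the curves
$C^\sigma$. Choosing a transcendence basis among these, we find $S$ of size $k$
such that $Z$ projects onto $\prod_{\sigma\in S}C^\sigma$. Differences of points of
this product generate $J_S$, which proves (ii).
\end{proof}

\section{A Criterion of Higher Order in a Unit Ball}\label{sec:ball}

In this section $p$ is unramified in $K$, and $C$ has good reduction at every
$v\mid p$. Let $Q\in C(K)$, and let $\cB_p(Q)\subset\prod_{v\mid p}C(K_v)$ consist
of the points with the same reduction as $Q$. We recall the coordinates used in
\cite[Sections 3, 4]{Si}.

Choose uniformizers $t_v$ at $Q$ that reduce to uniformizers modulo $v$, and a
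$\Z_p$-basis of each $\OO_v$. The coordinates $z=(z_1,\dots,z_d)$ of the $t_v(P)$
in these bases identify $\cB_p(Q)$ with $(p\Z_p)^d$. For a differential $\omega$
that is regular on the smooth model over $\OO_v$ we have
\[
\int_Q^P\omega=\sum_{n\geq1}\frac{\alpha_n}{n}\,t_v(P)^n,\qquad\alpha_n\in\OO_v.
\]
Let $\omega$ run through an integral basis for each $v$, and expand in the basis
of $\OO_v$. This expresses $\log P-\log Q$ as a vector of $gd$ power series in $z$.
Apply to this vector a $\Z_p$-basis of the integral linear forms that vanish on
$\Lambda$. We obtain series $F_1,\dots,F_h$ that generate $I_Q$ and vanish on
$C(K)\cap\cB_p(Q)$. Their terms of degree $n$ have coefficients in $n^{-1}\Z_p$,
and their linear terms form the matrix $M_p(Q)$ of \cite{Si}. Write
$\kappa(n)=\max_{1\leq m\leq n}\ord_p(m)$.

\begin{thm}\label{thm:ball}
Suppose there are integers $N\geq1$, $a\geq0$ and polynomials $G_{ij}\in\Z_p[z]$
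with
\begin{equation}\label{eqn:crit}
\sum_{i=1}^hG_{ij}F_i\equiv p^az_j^N\pmod{(z_1,\dots,z_d)^{N+1}},
\qquad j=1,\dots,d.
\end{equation}
Then $Q$ is the only point of $C(K)\cap\cB_p(Q)$ with
$\min_j\ord_p(z_j)>a+\kappa(N+1)$. Such $N$, $a$, $G_{ij}$ exist if and only if
$\delta_p(Q)=0$.
\end{thm}

\noindent{\bf Remarks.}
\begin{enumerate}
\item[(i)] One can take $N=1$, $a=0$ exactly when $M_p(Q)$ has rank $d$ modulo $p$.
For odd $p$ we have $\kappa(2)=0$, and we recover \cite[Theorem 2]{Si}.
\item[(ii)] For $N>1$, checking \eqref{eqn:crit} may need exact information about
$\Lambda$, since a multiple zero cannot be recognized from approximations. We also
make no claim about the termination of the Mordell--Weil sieve.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $P\neq Q$ lie in $C(K)\cap\cB_p(Q)$, and choose $j$ so that
$w=\ord_p(z_j(P))\geq1$ is minimal. The terms of degree $n$ on the left of
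\eqref{eqn:crit} have valuation at least $nw-\kappa(n)$ at $P$, and this bound is
non-decreasing in $n$. As the left side vanishes at $P$,
\[
a+Nw\geq(N+1)w-\kappa(N+1).
\]
This is the first assertion. If $\delta_p(Q)=0$ then all $z_j^N$ lie in $I_Q$ for
some $N$, and truncating and clearing denominators gives \eqref{eqn:crit}.
Conversely, \eqref{eqn:crit} places all $z_j^N$ in the ideal of initial forms of
$I_Q$, so $\delta_p(Q)=0$.
\end{proof}

\section{Jacobians with Unrelated Conjugates}\label{sec:unrel}

For a set $\Sigma$ of places of $K$ above $p$, possibly empty, let
\[
d_\Sigma=\sum_{v\in\Sigma}[K_v:\Q_p],\qquad
\Lambda_\Sigma=\Lambda\cap\bigoplus_{v\in\Sigma}\Lie J_{K_v}.
\]

\begin{thm}\label{thm:exact}
For every curve $C$ and prime $p$,
\[
\delta_p\geq\max_\Sigma\bigl(\dim\Lambda_\Sigma-d_\Sigma(g-1)\bigr).
\]
Equality holds if $J$ has unrelated conjugates.
\end{thm}

\noindent{\bf Remarks.}
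\begin{enumerate}
\item[(i)] With one place above $p$, the right side is
$\max(0,\dim\Lambda-d(g-1))$. Since $\dim\Lambda\leq r^*$, this proves
Theorem~\ref{thm:main}(a).
\item[(ii)] The threshold is sharp, in that $\dim\Lambda>d(g-1)$ always forces
$\delta_p>0$.
\item[(iii)] Let $d=2$, let $p$ split, and suppose that $J$ has unrelated
conjugates and $\dim\Lambda=r=2g-2$. The theorem says that $\delta_p=0$ if and only
if the closure of $J(K)$ in $J(K_v)$ has dimension at least $g-1$ for both
$v\mid p$. Waldschmidt's method (Lemma~\ref{lem:trans}) gives only about $g/2$. So
a proof that $\delta_p=0$ whenever $r^*\leq d(g-1)$ would entail substantial
progress on the question of Poonen and Prasad.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Fix the coordinates outside $\Sigma$ to be $P_0$. This defines a smooth subvariety
of $V_{\Q_p}$ of dimension $d_\Sigma$ through $P_0$. On it, the condition
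$\log x\in\Lambda$ amounts to $gd_\Sigma-\dim\Lambda_\Sigma$ equations. Krull's
height theorem gives the inequality.

Now let $J$ have unrelated conjugates, and take $Z$, $B$ from Lemma~\ref{lem:Ax}.
Then $B$ is the product of its projections to the $J^\sigma$. So $B=J_S$, where
$S$ is the set of $\sigma$ for which $Z\to C^\sigma$ is non-constant. As
$k\leq\#S$,
\[
\delta_p\leq\phi(S):=\lambda(J_S)-(g-1)\,\#S .
\]
For any $S$, $S'$ we have $\phi(S\cup S')+\phi(S\cap S')\geq\phi(S)+\phi(S')$.
Hence the union of all sets maximizing $\phi$ also maximizes $\phi$. This union is
stable under $\Gal(\Omega/\Q_p)$, because $\phi$ is invariant. It is therefore the
set of embeddings belonging to some set of places $\Sigma$, and its value under
$\phi$ is $\dim\Lambda_\Sigma-d_\Sigma(g-1)$.
\end{proof}

\section{Abelian Subvarieties and the $p$-adic Closure}\label{sec:bal}

\begin{thm}\label{thm:bal}
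Suppose that each $\Q$-simple factor $G$ of $A$ with $0<\rank G(\Q)<\dim G$
satisfies one of the following conditions, where $D=\End_\Q(G)\otimes\Q$.
\begin{enumerate}
\item[(B1)] The only abelian subvarieties of $G_{\Q_p}$ stable under $\End_\Q(G)$
are $0$ and $G_{\Q_p}$.
\item[(B2)] $D$ is commutative and $\dim_D(G(\Q)\otimes\Q)=1$.
\item[(B3)] Conjecture L holds for $p$ and the powers of $G$.
\end{enumerate}
Then $\delta_p\leq\max(0,\,r^*-d(g-1))$.
\end{thm}

Theorem~\ref{thm:main}(e) is a special case. For the proof, call an abelian variety
$G/\Q$ \emph{$\mu$-balanced} if $\lambda(B)\leq\mu\dim B$ for all abelian
subvarieties $B\subseteq G_\Omega$. This property is invariant under
$\Q$-isogeny.

The next lemma uses the uniqueness of a maximal destabilizing subobject, as in the
theory of Harder--Narasimhan filtrations (compare \cite{FW}). Its case (B2) follows
the pattern of \cite{Br} and \cite{BSW}. There we need the $p$-adic analytic
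subgroup theorem \cite{Ma}, \cite{FP} in this form: if $P\in G(\Qbar)$ generates a
Zariski dense subgroup of $G$, then $\log P$ lies in no proper subspace of
$\Lie G_\Omega$ defined over $\Qbar$.

\begin{lem}\label{lem:HN}
Under the hypothesis of Theorem~\ref{thm:bal}, every $\Q$-simple factor $G$ of $A$
is $\mu(G)$-balanced.
\end{lem}
\begin{proof}
Write $\mu=\mu(G)$. The cases $\mu=0$ and $\mu=1$ are trivial, so assume
$\mu=\rank G(\Q)/\dim G$ lies strictly between them. The function
$\phi(B)=\lambda(B)-\mu\dim B$ takes finitely many values. Suppose that its maximum
is positive. The Lie algebras of $B+B'$ and $(B\cap B')^0$ are the sum and the
intersection of $\Lie B$ and $\Lie B'$, so
\[
\phi(B+B')+\phi((B\cap B')^0)\geq\phi(B)+\phi(B').
\]
Hence there is a unique largest $B_0$ maximizing $\phi$. Since $\phi(0)=0$ and
$\phi(G_\Omega)\leq0$, we have $B_0\neq0,G_\Omega$. A non-zero element of
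$\End_\Q(G)$ is an isogeny mapping $\Lambda_G$ onto itself, so it preserves $\phi$.
So does $\Gal(\Omega/\Q_p)$. Thus $B_0$ is stable under $\End_\Q(G)$ and defined
over $\Q_p$. This contradicts (B1).

Assume (B2). Take $P\in G(\Q)$ of infinite order. It generates a Zariski dense
subgroup, as $G$ is $\Q$-simple. Decompose $\Lie G_\Omega=\bigoplus_\tau T_\tau$
according to the embeddings $\tau:D\hookrightarrow\Qbar$. Since $\Lie G$ is a
$D$-vector space, each $T_\tau$ has dimension $\dim G/[D:\Q]=1/\mu$. The components
$u_\tau$ of $\log P$ span $\Lambda_G\otimes\Omega$, and $\Lie B_0$ is the sum of
its intersections with the $T_\tau$. So $\lambda(B_0)$ is at most the number of
$\tau$ with $u_\tau\in\Lie B_0$. For such a $\tau$, the vector $\log P$ lies in
\[
(T_\tau\cap\Lie B_0)\oplus\bigoplus_{\tau'\neq\tau}T_{\tau'} ,
\]
and the analytic subgroup theorem gives $T_\tau\subseteq\Lie B_0$. Therefore
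$\lambda(B_0)\leq\mu\dim B_0$, a contradiction.

Assume (B3). Let $P_1,\dots,P_m\in G(\Q)$ be a $D$-basis of $G(\Q)\otimes\Q$. The
point $(P_1,\dots,P_m)$ generates a Zariski dense subgroup of $G^m$, for otherwise
it would be killed by a non-zero homomorphism $G^m\to G$ defined over $\Q$. So the
coordinates of the $\log P_i$ generate a purely transcendental extension
$E\subset\Q_p$ of $\Q$. As $D$ acts on $\Lie G$ by rational matrices, $\Lambda_G$
is defined over $E$. Hence $\phi$ is invariant under
$\Gal(E\Qbar/E)=\Gal(\Qbar/\Q)$. It follows that $B_0$ is defined over $\Q$,
contradicting the simplicity of $G$.
\end{proof}

Now let $G=G_1\times\dots\times G_s$ be a product over $\Q$, and let
$B\subseteq G_\Omega$ be an abelian subvariety. Define $B[j]$ to be the projection
to $G_j$ of the identity component of
$B\cap(0\times\dots\times0\times G_j\times\dots\times G_s)$. The projection of $B$
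to $G_1\times\dots\times G_j$ has dimension $\sum_{i\leq j}\dim B[i]$. Filter
$(\Lambda_G\otimes\Omega)\cap\Lie B$ by the Lie algebras of the
$G_j\times\dots\times G_s$. The $j$-th graded piece embeds in
$(\Lambda_{G_j}\otimes\Omega)\cap\Lie B[j]$, so
\begin{equation}\label{eqn:graded}
\lambda(B)\leq\sum_j\lambda(B[j]).
\end{equation}
In particular, a product of $\mu$-balanced varieties is $\mu$-balanced.

We apply this to $A$. Number the $J_i$ so that $\mu(A_1)\leq\dots\leq\mu(A_s)$. An
isogeny $J\to\prod J_i$ induces one $A\to\prod A_i$, by which we identify the
abelian subvarieties of the two sides.

\begin{lem}\label{lem:abel}
Let $k$, $B$ be as in Lemma~\ref{lem:Ax}, and let $0\leq\mu_1\leq\dots\leq\mu_s\leq1$.
If
\begin{equation}\label{eqn:slopes}
\lambda(B)\leq\sum_j\mu_j\dim B[j],
\end{equation}
then $\delta_p\leq k\bigl(\sum_j\mu_j\dim J_j-(g-1)\bigr)$.
\end{lem}
\begin{proof}
Let $b_j=\sum_{i\leq j}\dim B[i]$ and $\mu_{s+1}=1$. By Lemma~\ref{lem:Ax}(ii), the
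projection of $B$ to $A_1\times\dots\times A_j$ maps onto
$\prod_{\sigma\in S}\prod_{i\leq j}J_i^\sigma$. So
$b_j\geq k\sum_{i\leq j}\dim J_i$. Summing by parts twice,
\begin{align*}
\dim B-\lambda(B)&\geq\sum_j(1-\mu_j)\dim B[j]=\sum_j(\mu_{j+1}-\mu_j)\,b_j\\
&\geq k\sum_j(1-\mu_j)\dim J_j .
\end{align*}
Now use Lemma~\ref{lem:Ax}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
By Lemma~\ref{lem:HN} and \eqref{eqn:graded}, each $A_j$ is $\mu(A_j)$-balanced.
By \eqref{eqn:graded} again, \eqref{eqn:slopes} holds with $\mu_j=\mu(A_j)$. So
$\delta_p\leq(k/d)(r^*-d(g-1))$, and $0\leq k\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\Delta=\Gal(K/\Q)$. Here $A(\Qbar)=\prod_\sigma J(\Qbar)$, and $\Delta$ acts
on $A$ by automorphisms over $\Q$ that permute the coordinates. An element
$\gamma\in\Gal(\Qbar/\Q)$ acts by $(\gamma x)_\sigma=\gamma(x_{\gamma^{-1}\sigma})$.
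As $K$ is abelian, this is the coordinatewise action of $\gamma$ followed by an
element of $\Delta$, and every element of $\Delta$ occurs.

The coordinatewise action preserves each abelian subvariety of $J^d_{\Qbar}$,
because such a subvariety is the image of a matrix of endomorphisms of $J$. So an
abelian subvariety of $A_{\Qbar}$ is defined over $\Q$ if and only if it is
$\Delta$-stable. In particular $\Delta$ acts on each $\Q$-simple $G\subseteq A$,
and an abelian subvariety of $G_\Omega$ stable under $\End_\Q(G)$ is defined over
$\Q$. Thus (B1) holds for every $p$.
\end{proof}

\noindent{\bf Remarks.} In Theorem~\ref{thm:main}(b), suppose $\End_{\Qbar}(J)=\Z$.
\begin{enumerate}
\item[(i)] The simple factors of $A$ correspond to the simple factors $\Q(\chi)$
of $\Q[\Delta]$. They have dimension $g[\Q(\chi):\Q]$ and rank
$m_\chi[\Q(\chi):\Q]$, where $m_\chi$ is the multiplicity of the character $\chi$
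in $J(K)\otimes\mathbb C$. So \emph{if every $m_\chi$ is less than $g$, then $X_p$
is finite for all $p$}.
\item[(ii)] Suppose also that $\varphi(d)/d>1-1/g$, with $\varphi$ Euler's
function; for example, $d$ may be any power of a prime larger than $g$. Then the
tentative statement of \cite[Section 2]{Si} is true as it stands. Indeed, its
hypothesis for the field cut out by a character $\chi$ of order $n$ gives
$m_\chi\varphi(n)\leq n(g-1)$, whence $m_\chi<g$.
\end{enumerate}

\section{A Transcendence Estimate}\label{sec:trans}

The following bound is Waldschmidt's \cite{Wa} for simple abelian varieties. We
need it for quotients of $A_{\Qbar}$ that may not be simple, so we include a proof
by Laurent's method of interpolation determinants.

\begin{lem}\label{lem:trans}
Let $G/\Qbar$ be an abelian variety of dimension $n\geq1$. Let
$\Gamma\subset G(\Qbar)$ be a finitely generated group whose image in every
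non-zero quotient of $G$ has the same rank $m\geq1$. Then the $\Omega$-span of
$\log\Gamma$ has dimension $\rho\geq nm/(m+2n)$.
\end{lem}
\begin{proof}
Embed $G$ in projective space, with coordinates $X_i$ such that $X_0(0)\neq0$. Let
$w_1,\dots,w_\rho$ be a basis of the span. After multiplying the $w_j$, and the
$X_i$ with $i\neq0$, by powers of $p$, the functions
$(X_i/X_0)(\exp\sum t_jw_j)$ are power series in $t_1,\dots,t_\rho$ with $p$-adically
integral coefficients. Passing to a subgroup of finite index, we may assume that
$\Gamma$ is free on $\gamma_1,\dots,\gamma_m$, and that each of its elements is
$\exp\sum t_jw_j$ with all $\ord_p(t_j)\geq1$. Let $\Gamma(T)$ be the set of sums
$\sum n_i\gamma_i$ with $0\leq n_i\leq T$.

Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph} gives a constant $c$ with
this property: if a form of degree $N\geq1$ vanishes on $\Gamma(nT)$ but not on $G$,
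then $\Gamma(T)$ has at most $cN^n$ classes modulo some abelian subvariety
$H\neq G$. By hypothesis the number of classes is $(T+1)^m$. So there is no such
form when $T=\lceil(cN^n)^{1/m}\rceil$. Consequently there are $L\asymp N^n$
monomials of degree at most $N$ in the $X_i/X_0$, and $L$ points of $\Gamma(nT)$,
whose matrix of values has determinant $\Theta\neq0$. All implied constants are
independent of $N$.

Expand $\Theta$ by the Cauchy--Binet formula, using the power series above. Each
non-zero term involves $L$ distinct monomials in $t_1,\dots,t_\rho$, and its
valuation is at least the sum of their degrees. So
$\ord_p\Theta\gg L^{1+1/\rho}$ for large $N$. On the other hand, $\Theta$ lies in
a fixed number field, and the points of $\Gamma(nT)$ have logarithmic height
$O(T^2)$. The product formula gives $\ord_p\Theta\ll L(\log L+NT^2)$. Hence
$N^{n/\rho}\ll N^{1+2n/m}$, and we let $N\to\infty$.
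\end{proof}

In the two proofs that follow we suppose $\delta_p\geq1$ and take $k$, $B$ from
Lemma~\ref{lem:Ax}. Writing $b=\dim B$, we have
\begin{equation}\label{eqn:bad}
k\geq1,\qquad b\geq kg,\qquad\lambda(B)\geq b-k+1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Here $r=r^*\leq d(g-1)$, and $r\geq1$ by \eqref{eqn:bad}. Every point of infinite
order in $A(\Q)$ generates a Zariski dense subgroup. So $A(\Q)$ has rank $r$ in
every non-zero quotient of $A_{\Qbar}$. Put $n=dg-b$. Lemma~\ref{lem:trans} for
$A/B$ gives
\[
\lambda(B)\leq r-\frac{nr}{r+2n}=\frac r2+\frac{r^2}{2(r+2dg-2b)}=:f(b),
\]
and this also holds if $n=0$. By \eqref{eqn:bad}, $f(b)\geq b(1-1/g)+1$. Now $f$ is
convex on $[g,dg]$, so the same inequality holds at one of the endpoints. But
$f(dg)=r<d(g-1)+1$, and the hypothesis in (d) says precisely that $f(g)<g$.
\end{proof}

The inequality in (d) holds whenever $d\geq2$ and $r<\sqrt2\,g$, and whenever
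$d\geq2g+2$ and $r<2g$. For $g=3$, $d=2$ it covers the whole range $r\leq4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Put $\mu_j=\mu(A_j)$, so that $s\leq2$ and $\sum\mu_j\dim J_j\leq1$. If $\mu_1=0$,
then by \eqref{eqn:graded} the inequality \eqref{eqn:slopes} holds after replacing
$\mu_2$ (if present) by $1$. Lemma~\ref{lem:abel} then gives $\delta_p=0$. So we
may assume $0<\mu_j<1$ for all $j$. Then $r\leq r^*\leq d\leq3$.

Let $H$ be the identity component of the Zariski closure of $A(\Q)$. Suppose first
that $\Lambda\subseteq\Lie B$. Then $A(\Q)$ has finite image in $A/B$, so
$H\subseteq B$. As $H$ is $\Q$-isogenous to $\prod H[j]$,
\[
\lambda(B)\leq r=\sum_j\rank H[j](\Q)\leq\sum_j\mu_j\dim B[j].
\]
Lemma~\ref{lem:abel} again gives $\delta_p=0$.

Otherwise $\lambda(B)\leq\dim\Lambda-1\leq2$, and \eqref{eqn:bad} forces
\[
k=1,\qquad b=\lambda(B)=2,\qquad\dim\Lambda=r=r^*=d=3 .
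\]
Since $r=r^*$, every simple factor of $A$ has positive rank, so $H=A$. The quotient
$A/B$ has dimension $4$, and the image of $\Lambda\otimes\Omega$ in its Lie algebra
is a line. By Zariski density this line injects into the Lie algebra of every
non-zero quotient of $A/B$. So $A(\Q)$ has the same rank in all these quotients.

That rank is $3$. If not, $B$ would contain a rational point of infinite order,
and hence an abelian subvariety $B'$ defined over $\Q$ with
$1\leq\rank B'(\Q)<\dim B'\leq2$. Then $B'=B$, and \eqref{eqn:rat} would give
$\lambda(B)\leq1$. Lemma~\ref{lem:trans} with $n=4$, $m=3$ now yields
$1\geq12/11$, a contradiction.
\end{proof}

We have shown that $\delta_p=0$ in all five cases. Lemma~\ref{lem:fin} and
Theorem~\ref{thm:ball} complete the proof of Theorem~\ref{thm:main}.

\section{The Curves Attached to Signature $(2,3,10)$}\label{sec:Fermat}

Let $K=\Q(\sqrt[3]{2})$, with fundamental unit $\epsilon=1-\sqrt[3]{2}$. For even
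$y$, Siksek \cite[Section 6]{Si} reduces $x^2+y^3=z^{10}$ to five curves of genus
$2$ over $K$. After scaling $Y$ they are
\[
C_m:\quad Y^2=3(4\epsilon^{-3m}X^5-1),\qquad m=-2,-1,0,1,2 .
\]
He shows that their Mordell--Weil groups are torsion-free, of ranks $1,3,2,3,0$
respectively. Over $\Qbar$ each Jacobian is isomorphic to that of $Y^2=X^5+1$,
which is simple with endomorphism algebra $\Q(\zeta_5)$. So the conjugates are not
unrelated, and \cite[Proposition 1.1]{Do} does not apply.

\begin{thm}
For each of the five curves $C_m$ and every prime $p$, the set $X_p$ is finite.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}(c) it is enough to show that $r^*\leq3$.

\smallskip
\noindent{\bf Case I: $m\neq0$.}
The conjugates of $J$ and their endomorphisms are defined over $M=K(\zeta_{15})$.
For a non-identity embedding $\sigma$ there is an isomorphism
$\iota:C_m^\sigma\to C_m$ given by $X\mapsto\eta X$, where
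$\eta^5=(\epsilon/\sigma\epsilon)^{3m}$. Any isogeny $J^\sigma\to J$ is
$\alpha\iota_*$ with $\alpha\in\Q(\zeta_5)^*$, so it is defined over $M$ only if
$\eta\in M$. But the norm of $\epsilon/\sigma\epsilon$ from $M$ to $K$ is
$\epsilon^{12}$, and $\epsilon^{36m}$ is not a fifth power in $K$. So the three
conjugates of $J$ are simple and pairwise non-isogenous over $M$. As Galois permutes
them transitively, $A$ is $\Q$-simple and $r^*=r\leq3$.

\smallskip
\noindent{\bf Case II: $m=0$.}
Here $C_0$ is defined over $\Q$. By \cite[Table 1]{Si}, $J(K)\otimes\Q$ has basis
$[(1,3)-\infty]$ and $R=[P-\infty]$, where $P$ is neither a Weierstrass point nor
defined over $\Q$. Suppose a non-zero multiple of $R$ lies in $J(\Q)$. As $J(K)$ is
torsion-free, the trace of $R$ is then $3R$. Thus $P'+P''\sim2P$, where $P'$, $P''$
are the other conjugates of $P$. This is impossible, since $2P$ is not canonical
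and so does not move. Hence $J(\Q)$ has rank $1$, and so does its complement in
$A$. Every simple factor of $A$ has dimension at least $2$, so $\mu(A)=1/2$ and
$r^*=3$.
\end{proof}

\end{document}
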